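\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Span}{span}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Reality of the discrete Wronski map by a signed count]
{Reality of the discrete Wronski map\\ with imaginary step by a signed count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mukhin, Tarasov and Varchenko says that a space of
quasi-exponentials with real, non-resonant exponents is real if its discrete
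Wronskian with imaginary step $2h$ is real and has no roots outside the strip
$|\Imag z|\leq|h|$. We give a short proof that uses only linear algebra and the
degree of a map. A determinant of Sylvester type orients the real solutions,
and their signed count equals the number of all complex solutions.
\end{abstract}

\maketitle

\section*{Introduction}

If a product of monic polynomials has only real roots, then each factor has
real coefficients. The B.~and M.~Shapiro conjecture makes a similar claim with
the Wronskian in place of the product: polynomials whose Wronskian has only
real roots span a space with a real basis. Eremenko and Gabrielov \cite{EG1}
proved it for two polynomials, and Mukhin, Tarasov and Varchenko \cite{MTV1}
for any number.

The claim survives several changes of setting. Quasi-exponentials
$p(x)e^{\la x}$ and discrete Wronskians with real step are treated in
\cite{MTV2}; see also \cite{EGSV}. In \cite{MTV3} the step $2h$ is imaginary,
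and the roots of the discrete Wronskian may lie anywhere in the strip
$|\Imag z|\leq|h|$, provided that they are symmetric about the real axis. The
proof given there is the only one we know. It rests on the completeness of the
Bethe ansatz for the generic {\sl XXX\/} model, on an identity for quantum
minors in the Yangian, and on a positive Hermitian form on the space of states.

In this paper we derive the theorem of \cite{MTV3} from the fact about
products. For distinct exponents, the discrete Wronskian $w$ is a deformation
of the product of the polynomials. The Jacobian of the product map is a
determinant of Sylvester type, and we deform it to a determinant $\Delta$ that
can vanish only if two roots of $w$ differ by the step. This does not happen
inside the strip, so the sign of $\Delta$ orients the real solutions. Near the
product map all solutions are real and have positive sign. By invariance of the
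degree, they stay real throughout the strip. Repeated exponents are handled by
a limit.

Degrees of real Wronski maps were introduced in \cite{EG2}. The idea of twisting
the orientation by a function, so that the real degree reaches the complex
one, is due to Levinson and Purbhoo \cite{LP}, whose work is the closest to
ours; see also \cite{BL}. They treat ordinary Wronskians of polynomials, and
find the signs using tableaux and degenerations over the moduli space of stable
curves. Our contribution is the function $\Delta$ for the discrete Wronskian,
for which every sign is the sign of a square. Counting solutions in a scaling
limit is a standard device, see for example \cite{CLV}. The plan of reducing to
distinct exponents by finiteness of the Wronski map comes from
\cite[Sections 3.1, 3.2]{MTV2}, though our deformation is different. No result
of these papers is used in the proof.

Section~\ref{form} states the theorem and gives examples.
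Section~\ref{map} introduces the Wronski map and its orientation, and
Section~\ref{proof} carries out the count. The reduction to distinct exponents
is proved in the Appendix.

\section{Formulation of the results}\label{form}

\subsection{The main theorem}
Let $N\geq2$. A \emph{space of quasi-exponentials with exponents}
$\la_1,\dots,\la_N$ is a complex vector space $V$ with a basis
$f_i(x)=p_i(x)e^{\la_ix}$, $i=1,\dots,N$, where $p_i\in\C[x]$. It is
\emph{real} if the $p_i$ can be chosen in $\R[x]$. For real exponents this means
that $V$ is invariant under the conjugation $f(x)\mapsto\overline{f(\bar x)}$.

Fix $h\neq0$, and put $s_j=(2j-N-1)h$ and $\Lambda=\la_1+\dots+\la_N$. The
\emph{discrete Wronskian with step $2h$} is
\[
\Wr_h(f_1,\dots,f_N)=\det\bigl(f_i(x+s_j)\bigr)_{i,j=1}^N .
\]
If it is not identically zero, it equals a constant times $w(x)e^{\Lambda x}$,
where $w$ is a monic polynomial depending only on $V$. We call $w$ the
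\emph{Wronski polynomial} of $V$. We call the exponents \emph{non-resonant} if
\begin{equation}\label{nonres}
e^{2h\la_i}=e^{2h\la_j}\quad\text{only when}\quad\la_i=\la_j .
\end{equation}
Repeated exponents are allowed.

\begin{theorem}[{\cite[Theorem 1.1]{MTV3}}]\label{main}
Let $\Real h=0$, and let $V$ be a space of quasi-exponentials with real
non-resonant exponents. If the Wronski polynomial of $V$ has real coefficients
and each of its roots $z$ satisfies $|\Imag z|\leq|h|$, then $V$ is real.
\end{theorem}

Section~\ref{proof} is devoted to the proof.

In \cite{MTV3} the theorem is written in terms of real bases $Q_i=e^{\la_i}$,
and condition \eqref{nonres} is not mentioned. Two conventions have to be
understood there. First, the $Q_i$ must have a common argument; after removing
a common exponential factor, this means that the exponents are real, as the
abstract of \cite{MTV3} says. Second, \eqref{nonres} must hold. Example~2 shows
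that the statement is false without either convention, and indeed that it fails
for \emph{every} resonant tuple of real exponents. What remains true for such
tuples is the following.

\begin{cor}\label{res}
Keep the assumptions of Theorem~\ref{main} except \eqref{nonres}, and let the
discrete Wronskian be nonzero. Then for every $u\in\C$ the span of the
polynomials $p_i$ with $e^{2h\la_i}=u$ has a real basis.
\end{cor}

\begin{proof}
Replace all exponents having the same value of $e^{2h\la_i}$ by one of them.
This multiplies each $f_i$ by a $2h$-periodic exponential, so $w$ does not
change, and the new functions are linearly independent. Theorem~\ref{main}
applies to their span.
\end{proof}

\subsection{Examples}
In both examples $h=\ii$.

\medskip\noindent\emph{Example 1.}
Let $f_1=x+a_1$ and $f_2=(x+a_2)e^{\la x}$, with $\la$ real and $\sin\la\neq0$.
Put $\Delta=a_1-a_2$. Then
\[
w=(x+a_1)(x+a_2)+1+\Delta\cot\la,\qquad
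\Delta\,(\Delta-4\cot\la)=(z_1-z_2)^2+4,
\]
where $z_1,z_2$ are the roots of $w$. If $w$ is real and $|\Imag z_i|<1$, the
right side of the second equation is positive. So there are two real solutions
$(a_1,a_2)$, and $\Delta$ has opposite signs at them. The Jacobian of the map
$(a_1,a_2)\mapsto w$ is $\Delta-2\cot\la$, and it has the sign of $\Delta$ at
both. Thus the ordinary signed count is $0$, while the count twisted by the
sign of $\Delta$ is $2$.

\medskip\noindent\emph{Example 2.}
Let $f_1=1$ and $f_2=(x+b)e^{\la x}$. Then
\[
\Wr_h(f_1,f_2)=2\ii\,\bigl((x+b)\sin\la+\cos\la\bigr)e^{\la x}.
\]
For $\la=\pi\ii$ the bases are $1$ and $-1$, and the non-real value
$b=\ii\coth\pi$ gives $w=x$. For the resonant exponent $\la=\pi$ we get $w=1$
for every complex $b$.

More generally, take any resonant tuple of real exponents. In each class of
indices with the same value of $e^{2h\la_i}$, let the $p_i$ be
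$1,\ x+\ii,\ (x+\ii)^2,\dots$. Then $w=1$, by the substitution in the proof of
Corollary~\ref{res} and Lemma~\ref{expand} below. Some exponent is accompanied
only by positive powers of $x+\ii$, so $V$ is not real.

\section{The Wronski map and its orientation}\label{map}

\subsection{Degrees of maps}
Besides Sard's theorem and the implicit function theorem, we use three textbook
facts.

\begin{itemize}
\item[(D1)] Let $F:X\to Y$ be a smooth proper map of oriented manifolds of the
same dimension, with $Y$ connected. The number of preimages of a regular value,
counted with the signs of the Jacobian, does not depend on that value
\cite[Chapter III]{OR}.

\item[(D2)] A proper holomorphic map $F:\C^n\to\C^n$ is open and has finite
fibers. No fiber has more points than the fiber over any given regular value
\cite[Section 15.1]{R}.

\item[(D3)] Let holomorphic maps $F_\nu$ with values in $\C^n$ converge to $F$
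uniformly near $a\in\C^n$, and let $a$ be isolated in its fiber under $F$. Then
for large $\nu$ there are points $a_\nu\to a$ with $F_\nu(a_\nu)=F(a)$. This is
Rouch\'e's principle together with the positivity of the multiplicity of an
isolated zero \cite[Appendix B]{M}.
\end{itemize}

\subsection{The Wronski map}
From now on $\Real h=0$ and the exponents are real and non-resonant. Let $N_\la$
be the number of indices $i$ with $\la_i=\la$, and let
$m=\sum_\la\binom{N_\la}2$.

Row reduction gives $V$ a \emph{standard basis} $p_ie^{\la_ix}$, unique up to
order: $p_i$ is monic of degree $d_i$, and contains no term $x^{d_j}$ with
$j\neq i$, $\la_j=\la_i$. Fix the degrees $d_i$. The
\[
n=d_1+\dots+d_N-m
\]
free coefficients form a point $a\in\C^n$, and we write $V=V(a)$. By
uniqueness, $V(a)$ is real exactly when $a\in\R^n$. We assume $n\geq1$, since
otherwise there is nothing to prove. Monic polynomials of degree $n$ are also
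identified with points of $\C^n$, by their coefficients.

Introduce a real parameter $t$ and put
\[
D_t=\det\bigl(e^{\la_is_j}\,p_i(x+ts_j)\bigr)_{i,j=1}^N ,
\qquad\text{so that}\qquad \Wr_h(f_1,\dots,f_N)=D_1\,e^{\Lambda x}.
\]

\begin{lem}\label{expand}
For arbitrary polynomials $p_i$ of degrees at most $d_i$ we have
$\deg D_t\leq d_1+\dots+d_N-m$. For the standard basis of $V(a)$,
\[
D_t=c\,t^mF_t(a),
\]
where $c\neq0$ is a constant and $F_t(a)$ is a monic polynomial in $x$ of degree
$n$ that depends polynomially on $t,a$. Up to a constant factor, $F_0(a)$ is the
product over $\la$ of the ordinary Wronskians of the groups
$\{p_i:\la_i=\la\}$.
\end{lem}

\begin{proof}
Expanding each row by Taylor's formula gives
\[
D_t=\sum_{l_1,\dots,l_N\geq0}t^{\,l_1+\dots+l_N}\,
\det\bigl(s_j^{l_i}e^{\la_is_j}\bigr)_{i,j=1}^N\,
\prod_{i=1}^N\frac{p_i^{(l_i)}(x)}{l_i!}\,.
\]
A term vanishes unless the pairs $(\la_i,l_i)$ are distinct, which forces
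$\sum l_i\geq m$. Its degree in $x$ is at most $\sum d_i-\sum l_i$. This proves
the first claim.

The terms with $\sum l_i=m$ add up to a nonzero multiple of $t^m\det A$ times
the product of the ordinary Wronskians. Here $A$ is the confluent Vandermonde
matrix with rows $(s_j^le^{\la s_j})_j$, $0\leq l<N_\la$. It is invertible.
Indeed, if $A\gamma=0$, then $\sum_j\gamma_je^{\mu(s_j-s_1)}$ vanishes to order
at least $N_\la$ at each $\mu=\la$. This sum is a polynomial of degree less than
$N$ in $e^{2h\mu}$, so $\gamma=0$ by \eqref{nonres}.

Finally, the ordinary Wronskian of monic polynomials of distinct degrees
$\delta_1,\dots,\delta_k$ has degree $\sum\delta_i-\binom k2$ and leading
coefficient $\prod_{i<j}(\delta_j-\delta_i)$. So the coefficient of $x^n$ in
$D_t$ is $c\,t^m$ with a constant $c\neq0$.
\end{proof}

Thus $F_t$ is a polynomial map $\C^n\to\C^n$, and $F_1(a)$ is the Wronski
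polynomial of $V(a)$. For $\tau>0$ and a monic polynomial $p$, let
$(\tau\star p)(x)=\tau^{\deg p}p(x/\tau)$. Applying this to every $p_i$ defines
$\tau\star a$; each coordinate of $a$ is multiplied by a positive power of
$\tau$. We have
\begin{equation}\label{sym}
F_t(\bar a)=\overline{F_t(a)},\qquad
F_{\tau t}(\tau\star a)=\tau\star F_t(a).
\end{equation}
The first identity holds because $\bar s_j=s_{N+1-j}$, so that conjugation only
reverses the order of the columns. The second is immediate from the definition
of $D_t$.

\begin{lem}\label{proper}
If the sequences $t_\nu$ and $F_{t_\nu}(a_\nu)$ are bounded, then so is $a_\nu$.
In particular, every map $F_t$ is proper.
\end{lem}

\begin{proof}
We first show that $F_0(a)=x^n$ implies $a=0$. In this case the ordinary
Wronskian of each group is a monomial. Let $\delta_1<\dots<\delta_k$ be the
degrees in a group, and let $e_1<\dots<e_k$ be the orders of vanishing at $0$
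that occur in its span. The span of the first $i$ polynomials realizes $i$
different orders, so $e_i\leq\delta_i$. The Wronskian has degree
$\sum\delta_i-\binom k2$ and vanishes at $0$ to order exactly
$\sum e_i-\binom k2$. Hence $e_i=\delta_i$ for all $i$. So the lowest term of
each polynomial of the group has one of the degrees $\delta_j$. For a standard
basis this means that the polynomial is a monomial.

Now suppose that $|a_\nu|\to\infty$ along a subsequence. Choose $\tau_\nu\to0$
with $|\tau_\nu\star a_\nu|=1$, and let $b$ be a limit point of
$\tau_\nu\star a_\nu$. Then $|b|=1$, while $F_0(b)=x^n$ by \eqref{sym}. This is
a contradiction.
\end{proof}

\subsection{The orientation}
In this subsection the exponents are distinct. Then $m=0$, the $p_i$ are
arbitrary monic polynomials of degrees $d_i$, and $F_0(a)=p_1\cdots p_N$.

Let $q_i$ be the monic polynomial obtained in the same way as $F_t(a)$, but from
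the $N-1$ functions $f_j$, $j\neq i$. It has degree $n-d_i$, it is real for real
$a$, and at $t=0$ it equals $\prod_{j\neq i}p_j$. Consider the linear map
\begin{equation}\label{syl}
(r_1,\dots,r_N)\mapsto r_1q_1+\dots+r_Nq_N,\qquad\deg r_i<d_i,
\end{equation}
with values in the polynomials of degree less than $n$. Let $\Delta_t(a)$ be its
determinant, and let $J_t(a)$ be the Jacobian determinant of $F_t$, both taken
in the same monomial bases. They are real polynomials in $t,a$. At $t=0$ the map
\eqref{syl} is the differential of the product $p_1\cdots p_N$, so
\begin{equation}\label{square}
\Delta_0=J_0 .
\end{equation}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $w=F_t(a)$. If $w(x-th)$ and $w(x+th)$ are coprime, then
$\Delta_t(a)\neq0$.
\end{prop}

\begin{proof}
For $j=0,\dots,N$, let $P_j$ be the column with entries
$e^{\la_i\sigma_j}p_i(x+t\sigma_j)$, $i=1,\dots,N$, where $\sigma_j=(2j-N)h$.
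Since $\sigma_{j-1}=s_j-h$ and $\sigma_j=s_j+h$,
\begin{align*}
\det(P_0,\dots,P_{N-1})&=c\,e^{-\Lambda h}\,w(x-th),\\
\det(P_1,\dots,P_N)&=c\,e^{\Lambda h}\,w(x+th).
\end{align*}
The numbers $\sigma_1,\dots,\sigma_{N-1}$ are the shifts used for $N-1$
functions. Hence for any column $\rho$, expansion along that column gives
$\det(P_1,\dots,P_{N-1},\rho)=\sum_i\kappa_i\rho_iq_i$ with constants
$\kappa_i\neq0$.

Let $(r_1,\dots,r_N)$ be in the kernel of \eqref{syl}, and take
$\rho_i=r_i/\kappa_i$. The last determinant vanishes, so
\[
\rho=\gamma_1P_1+\dots+\gamma_{N-1}P_{N-1},\qquad\gamma_j\in\C(x).
\]
Compute $\gamma_j$ by Cramer's rule in each of the two bases
$P_0,\dots,P_{N-1}$ and $P_1,\dots,P_N$. Since $\deg\rho_i<d_i$, we get
\[
\gamma_j=\frac{A_j(x)}{w(x-th)}=\frac{B_j(x)}{w(x+th)}
\]
with polynomials $A_j,B_j$ of degree less than $n$. The denominators are coprime,
so $\gamma_j$ has no poles. It also vanishes at infinity. Hence all $\gamma_j$
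are zero, and so are all $r_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lem}\label{reduce}
It is enough to prove Theorem~\ref{main} for distinct exponents.
\end{lem}

We postpone the proof to the Appendix, and assume that the exponents are
distinct. Fix a monic polynomial $w_0$ of degree $n$ with simple real roots.

\begin{lem}\label{start}
For small $t>0$, every complex solution $a$ of $F_t(a)=w_0$ is real and
satisfies $\Delta_t(a)J_t(a)>0$.
\end{lem}

\begin{proof}
At $t=0$ the solutions are the factorizations $w_0=p_1\cdots p_N$. There are
finitely many, and they are real. At each of them the $p_i$ are pairwise
coprime. So $\sum_ir_i\prod_{j\neq i}p_j=0$ implies that $p_i$ divides $r_i$,
that is, $r_i=0$. By \eqref{square}, $\Delta_0J_0=\Delta_0^2>0$ at these points.

By the implicit function theorem, they are the centers of disjoint open balls,
each containing exactly one solution of $F_t(a)=w_0$ for small $t$. This
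solution tends to the center as $t\to0$, so $\Delta_tJ_t$ is close to a positive
number there. The solution is real, because its conjugate is a solution in the
same ball. For small $t$ there are no other solutions: by Lemma~\ref{proper},
they would accumulate at a solution of $F_0(a)=w_0$ outside the balls.
\end{proof}

Fix such a $t$, and let $M$ be the number of solutions. Since $w_0$ is a regular
value, (D2) shows that every fiber of $F_t:\C^n\to\C^n$ has at most $M$ points.

Let $\Omega\subset\R^n$ be the set of real monic polynomials of degree $n$ with
all roots in the open strip $|\Imag z|<t|h|$. It is open and contains $w_0$. It
is connected, because the path $\tau\star w$, $0<\tau\leq1$, joins any
$w\in\Omega$ to $x^n$ inside $\Omega$. Put
\[
X=\{a\in\R^n: F_t(a)\in\Omega\}.
\]
The map $F_t:X\to\Omega$ is proper by Lemma~\ref{proper}. For $w\in\Omega$, the
roots of $w(x-th)$ and of $w(x+th)$ lie in opposite open half-planes. So
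$\Delta_t$ does not vanish on $X$, by Proposition~\ref{key}. Give $X$ the
orientation of $\R^n$ multiplied by the sign of $\Delta_t$. By (D1) and
Lemma~\ref{start},
\[
\sum_{a\in X,\ F_t(a)=w}\operatorname{sign}\bigl(\Delta_t(a)J_t(a)\bigr)=M
\]
for every regular value $w$ of $F_t:X\to\Omega$. Such a $w$ has at least $M$
real preimages and at most $M$ complex ones. Therefore all its preimages are
real.

Now let $V(a)$ satisfy the assumptions of the theorem. By \eqref{sym}, the
polynomial $F_t(t\star a)=t\star F_1(a)$ is real and has its roots in the strip
$|\Imag z|\leq t|h|$. Shrinking the roots shows that it lies in the closure of
$\Omega$. The map $F_t$ is open by (D2), and the regular values above are dense
in $\Omega$ by Sard's theorem. Hence every neighborhood of $t\star a$ in $\C^n$
contains a preimage of such a value, and that preimage is real. So $t\star a$ is
real, and so is $a$. This proves Theorem~\ref{main}. \qed

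\appendix
\section*{Appendix}
\refstepcounter{section}

We prove Lemma~\ref{reduce} by descending induction on the number of different
exponents. Let $V=V(a^0)$ satisfy the assumptions of Theorem~\ref{main} and have
a repeated exponent. Multiplying $V$ by a real exponential affects neither the
assumptions nor the conclusion. So we may suppose that
$\la_1=\dots=\la_{k+1}=0$ with $k\geq1$, that the other exponents are nonzero,
and that $d_1<\dots<d_{k+1}=d$. Let $a$ range over a ball $B\subset\C^n$
centered at $a^0$. By the \emph{jet} of a function we mean its Taylor polynomial
of degree $d$ at $0$.

The following lemma moves one exponent from $0$ to $\eps$.

\begin{lem}\label{split}
For small $\eps>0$ and all $a\in B$ there is a function
\[
g(x)=u(x)+r(x)e^{\eps x},\qquad u\in\Span(p_1,\dots,p_k),\quad
r\in\C[x],\quad\deg r\leq d-k,
\]
that is holomorphic in $a$ and has jet $p_{k+1}$. As $\eps\to0$, it tends to
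$p_{k+1}$ uniformly for $a\in B$ and $x$ in compact sets.
\end{lem}

\begin{proof}
The $d+1$ functions
\[
y^{d_1},\dots,y^{d_k},\quad e^y,\ ye^y,\dots,y^{d-k}e^y
\]
have linearly independent jets. Indeed, the $l$-th derivative of
$\sum_j\beta_jy^je^y$ at $0$ is $\sum_j\beta_j\,l(l-1)\cdots(l-j+1)$, a
polynomial in $l$ of degree at most $d-k$. In a linear relation among the jets,
this polynomial vanishes at the $d-k+1$ integers $l\in[0,d]$ other than
$d_1,\dots,d_k$. So all $\beta_j$ are zero, and the relation is trivial.

As $\eps\to0$ we have $\eps\star p_i\to y^{d_i}$ uniformly in $a\in B$. Hence for
small $\eps$ there is a unique linear combination $\varphi(y)$ of
$\eps\star p_1,\dots,\eps\star p_k$ and $e^y,\dots,y^{d-k}e^y$ with jet
$\eps\star p_{k+1}$. By Cramer's rule its coefficients are holomorphic in $a$
and uniformly bounded. Therefore
\[
|\varphi(y)-(\eps\star p_{k+1})(y)|\leq C|y|^{d+1},\qquad|y|\leq1,
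\]
with $C$ independent of $a$ and $\eps$. The function
$g(x)=\eps^{-d}\varphi(\eps x)$ has the required form and satisfies
$|g(x)-p_{k+1}(x)|\leq C\eps|x|^{d+1}$ for $|x|\leq1/\eps$.
\end{proof}

Replace $f_{k+1}=p_{k+1}$ by $g$ in the standard basis of $V(a)$. Neither the
span $V_\eps(a)$ of the new functions nor their discrete Wronskian changes if we
use $re^{\eps x}$ instead of $g$. For small $\eps$ the new exponents are real and
non-resonant, and they take one more value than before. The number of pairs of
equal exponents is now $m-k$. By Lemma~\ref{expand}, the new discrete Wronskian
is $G_\eps(a)\,e^{(\Lambda+\eps)x}$, where $G_\eps(a)$ is a polynomial in $x$ of
degree at most
\[
(d_1+\dots+d_N-k)-(m-k)=n .
\]
By Lemma~\ref{split}, $G_\eps(a)\to cF_1(a)$ uniformly for $a\in B$ and $x$ in
compact sets, and hence coefficientwise. Dividing $G_\eps(a)$ by its coefficient
of $x^n$, we obtain holomorphic maps $H_\eps:B\to\C^n$ that converge uniformly
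to $F_1$.

The fibers of $F_1$ are finite, by Lemma~\ref{proper} and (D2). So (D3) gives,
along a sequence $\eps\to0$, points $a^\eps\to a^0$ with
$H_\eps(a^\eps)=F_1(a^0)$. The space $V_\eps(a^\eps)$ has a nonzero discrete
Wronskian, so it has dimension $N$, and its Wronski polynomial is that of $V$.
By the induction hypothesis it is real.

Conjugation preserves each space $\C[x]e^{\la x}$ with $\la$ real. So it
preserves the components of $V_\eps(a^\eps)$ with exponents other than $0$ and
$\eps$, which are also components of $V(a^\eps)$, and it preserves
$\Span(p_1,\dots,p_k,g)$. Taking jets, we see that it preserves
$\Span(p_1,\dots,p_{k+1})$. Thus $V(a^\eps)$ is real, that is, $a^\eps\in\R^n$.
In the limit $a^0\in\R^n$, which proves Lemma~\ref{reduce}. \qed

\end{document}
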